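\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathfrak I}
\newcommand{\J}{\mathfrak J}
\newcommand{\BB}{\mathfrak B}
\newcommand{\PP}{\mathfrak P}
\newcommand{\bd}{\mathbf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hB}{h_{\mathrm{top}}^B}
\newcommand{\hP}{h_{\mathrm{top}}^P}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\lh}{\underline{h}}
\newcommand{\uh}{\overline{h}}

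\begin{document}

\title[Measures of maximal entropy for analytic sets]{An analytic set has a measure of maximal entropy unless it can be sliced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhang proved that an analytic subset of an $h$-expansive system has a measure of maximal Bowen or packing entropy exactly when it is not a countable union of analytic sets of smaller entropy. They asked whether $h$-expansiveness is needed. We show that it is not: the criterion holds for analytic sets of finite positive entropy in every topological dynamical system.

We prove more, by treating the two entropies together. For $a,b\in[0,\infty]$, an analytic set carries one measure with lower local entropy at least $a$ and upper local entropy at least $b$ almost everywhere if and only if it is not a countable union of sets each having Bowen entropy below $a$ or packing entropy below $b$. This yields a variational principle mixing the two entropies, and a joint Frostman lemma for Hausdorff and packing dimension.

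We also determine, in every system, what the gauge function criterion of Wang and Zhang characterizes. It is always sufficient for a measure of maximal Bowen entropy, but it is not necessary, even in asymptotically $h$-expansive systems. Finally, we give a polynomial map of the square and a closed line segment which has no measure of maximal entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact metric space with metric $d$, and let $T:X\to X$ be continuous. We call $(X,T)$ a \emph{topological dynamical system} (TDS), and write $\M(X)$ for the space of Borel probability measures on $X$.

The existence of an invariant measure of maximal entropy depends on the behaviour of $T$ at small scales. Such a measure exists if $T$ is $h$-expansive \cite{Bowen72} or asymptotically $h$-expansive \cite{Mis76}, and if $T$ is a $C^\infty$ map of a compact manifold \cite{Newhouse}. It need not exist for maps of finite smoothness \cite{Mis73}.

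There is a parallel theory for sets and measures which are not invariant. A set $Z\subset X$ has a Bowen entropy $\hB(T,Z)$ \cite{Bowen73} and a packing entropy $\hP(T,Z)$ \cite{FH}. Following Brin and Katok \cite{BK}, a measure $\mu\in\M(X)$ has lower and upper local entropies $\lh_\mu(T,x)$ and $\uh_\mu(T,x)$, whose integrals are denoted by $\lh_\mu(T)$ and $\uh_\mu(T)$. The variational principles of Feng and Huang \cite{FH} say that, for nonempty analytic\footnote{\ A set is analytic if it is empty or a continuous image of $\N^\N$. Borel sets are analytic. Analytic sets are universally measurable, and are closed under countable unions and intersections; see \cite{Kechris}.} $Z$,
\begin{equation}\label{VP}
\hB(T,Z)=\sup_{\mu(Z)=1}\lh_\mu(T)\quad\text{and}\quad \hP(T,Z)=\sup_{\mu(Z)=1}\uh_\mu(T).
\end{equation}
The first identity was proved in \cite{FH} when $\htop(T)<\infty$. As noted in \cite{WZ}, the general case follows with the help of \cite{DH}.

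Wang and Zhang \cite{WZ} studied when these suprema are attained. We use their terminology.

\begin{definition}
Let $Z\subset X$ be analytic. A \emph{measure of maximal Bowen entropy} for $Z$ is a measure $\mu\in\M(X)$ with $\mu(Z)=1$ and $\lh_\mu(T)=\hB(T,Z)>0$. An \emph{increasing countable slice of Bowen entropy} of $Z$ is a representation $Z=\bigcup_{i\in\N}Z_i$ by analytic sets with $\hB(T,Z_i)<\hB(T,Z)$ for every $i$. The packing versions are defined with $\uh_\mu$ and $\hP$.
\end{definition}

Their main theorems \cite[Theorems 1.6 and 1.8]{WZ} show that, in an $h$-expansive system, a slice is the only obstruction to a measure of maximal entropy. They ask whether $h$-expansiveness can be weakened or removed \cite[Question 1.12]{WZ}, and we know of no later result in this direction. Our first theorem removes it, and also decides when one measure is maximal for both entropies.

\begin{theorem}\label{MME}
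Let $(X,T)$ be any TDS and let $Z\subset X$ be analytic.
\begin{enumerate}
\item Suppose $0<\hB(T,Z)<\infty$. Then $Z$ has a measure of maximal Bowen entropy if and only if it has no increasing countable slice of Bowen entropy.
\item Suppose $0<\hP(T,Z)<\infty$. Then $Z$ has a measure of maximal packing entropy if and only if it has no increasing countable slice of packing entropy.
\item Suppose both entropies are positive and finite. Then $Z$ has a measure which is of maximal Bowen entropy and of maximal packing entropy if and only if $Z$ is not a countable union of analytic sets $Z_i$, each satisfying $\hB(T,Z_i)<\hB(T,Z)$ or $\hP(T,Z_i)<\hP(T,Z)$.
\end{enumerate}
\end{theorem}

Finiteness is automatic in $h$-expansive systems. It appears here only because an infinite supremum in \eqref{VP} is always attained (Remark \ref{infinite}). The following pointwise statement is our main result. It contains Theorem \ref{MME} and has no finiteness assumption.

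\begin{theorem}\label{main}
Let $(X,T)$ be any TDS, let $Z\subset X$ be nonempty and analytic, and let $a,b\in[0,\infty]$. The following are equivalent.
\begin{enumerate}
\item There is $\mu\in\M(X)$ with $\mu(Z)=1$ such that $\lh_\mu(T,x)\ge a$ and $\uh_\mu(T,x)\ge b$ for $\mu$-a.e.\ $x$.
\item The set $Z$ is not a countable union of analytic sets $Z_i$, each satisfying $\hB(T,Z_i)<a$ or $\hP(T,Z_i)<b$.
\end{enumerate}
If they hold, then $\mu$ can be chosen with its support contained in $Z$.
\end{theorem}

The set of pairs $(a,b)$ satisfying (2) is an invariant of topological conjugacy of $(X,T,Z)$. Thus the theorem also supplies an invariant which decides the existence of measures of maximal entropy, in response to \cite[Question 1.11]{WZ}. To our knowledge, the case in which both $a$ and $b$ give a constraint is new even for the full shift. It leads to a variational principle lying between the two in \eqref{VP}.

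\begin{cor}\label{mixed}
Let $Z\subset X$ be nonempty and analytic, and let $0<\lambda<1$. Then
$$
\sup_{\mu(Z)=1}\big(\lambda\lh_\mu(T)+(1-\lambda)\uh_\mu(T)\big)
=\inf\ \sup_i\big(\lambda\hB(T,Z_i)+(1-\lambda)\hP(T,Z_i)\big),
$$
where the infimum is over all countable covers $\{Z_i\}$ of $Z$ by analytic sets.
\end{cor}

The proof of Theorem \ref{main} uses very little about the Bowen metrics, and it can handle countably many constraints at once. By a \emph{metric sequence} we mean any sequence $\bd=(d_n)_{n\in\N}$ of continuous pseudometrics on $X$. The usual definitions give entropies $\hB(\bd,Z)$, $\hP(\bd,Z)$, $\lh_\mu(\bd,x)$ and $\uh_\mu(\bd,x)$; see \S\ref{prelim}.

\begin{theorem}\label{general}
Let $(\bd^j)$ be a countable family of metric sequences on $X$, let $a_j,b_j\in[0,\infty]$, and let $Z\subset X$ be nonempty and analytic. The following are equivalent.
\begin{enumerate}
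\item There is $\mu\in\M(X)$ with $\mu(Z)=1$ such that $\lh_\mu(\bd^j,x)\ge a_j$ and $\uh_\mu(\bd^j,x)\ge b_j$ for every $j$ and $\mu$-a.e.\ $x$.
\item The set $Z$ is not a countable union of analytic sets $Z_i$, each satisfying $\hB(\bd^j,Z_i)<a_j$ or $\hP(\bd^j,Z_i)<b_j$ for some $j=j(i)$.
\end{enumerate}
If they hold, then $\mu$ can be chosen with its support contained in $Z$.
\end{theorem}

Theorem \ref{main} is the case of a single sequence of Bowen metrics. One may also take countably many maps of $X$, which need not commute. The choice $d_n=e^nd$ gives a statement about dimension.

\begin{cor}\label{dimension}
Let $Z\subset\R^m$ be nonempty and analytic, and let $a,b\ge0$. There is a Borel probability measure $\mu$ with $\mu(Z)=1$ and
$$
\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge a,\qquad
\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\ge b\qquad\text{for $\mu$-a.e.\ $x$}
$$
if and only if $Z$ is not a countable union of analytic sets, each having Hausdorff dimension less than $a$ or packing dimension less than $b$.
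\end{cor}

For $a=\dim_{\mathcal H}Z$ and $b=0$ this is \cite[Corollary 1.10]{WZ}. A different way of passing between Hausdorff and packing dimension, with its own variational principle, is studied by Liu \cite{Liu}.

\smallskip

For Bowen entropy, Wang and Zhang give a second criterion, which is condition (1) below. They prove that it is sufficient for a measure of maximal Bowen entropy when $Z$ is compact, and that it is necessary and sufficient when $T$ is $h$-expansive. We show that in general it says that the full entropy is attained at one fixed radius.

\begin{theorem}\label{gauge}
Let $(X,T)$ be any TDS, and let $Z\subset X$ be analytic with $h:=\hB(T,Z)>0$. The following are equivalent.
\begin{enumerate}
\item There is a gauge function $b$ with $\M^b(Z)>0$ and $e^{ns}b(n)\to0$ for every $s<h$.
\item For some $\eps>0$, the set $Z$ is not a countable union of sets $Z_i$ with $\hB(T,Z_i,\eps)<h$.
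\item There are $\eps>0$ and $\mu\in\M(X)$ with $\mu(Z)=1$ and $\lh_\mu(T,x,\eps)=h$ for $\mu$-a.e.\ $x$.
\end{enumerate}
In particular, (1) implies that $Z$ has a measure of maximal Bowen entropy.
\end{theorem}

The converse of the last assertion is the one implication of \cite[Theorems 1.6 and 1.8]{WZ} from which $h$-expansiveness cannot be dropped.

\begin{example}\label{ex-gauge}
There is an asymptotically $h$-expansive TDS $(X,T)$ of entropy $\log2$ such that $Z=X$ has a measure of maximal Bowen entropy but fails condition (1) of Theorem \ref{gauge}.
\end{example}

The title result of \cite{WZ} is a $C^\infty$ map of the square with a smooth curve which has no measure of maximal entropy. That map is a family of quadratic maps whose parameter is constant on infinitely many intervals, so it is not real analytic. The plateaus turn out to be unnecessary.

\begin{example}\label{ex-poly}
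Let $T(x,y)=(x,4xy(1-y))$ on $[0,1]^2$, and let $K=\{(r,r):0\le r\le1\}$. Then $\hB(T,K)=\hP(T,K)=\log2$, and $K$ has no measure of maximal Bowen entropy and no measure of maximal packing entropy.
\end{example}

This map is not invertible, and we leave the following open.

\begin{question}
For a $C^\infty$ diffeomorphism of a compact surface, does every smooth curve of positive Bowen entropy have a measure of maximal Bowen entropy?
\end{question}

Let us describe the method and its sources. In an $h$-expansive system, one radius $\eps$ computes the entropy of all subsets. Without this property, a set which is small at one radius need not have small entropy. We therefore choose a new radius for each exponent, and enlarge a $\sigma$-ideal of negligible sets as we go. Weighted covers, and their duality with measures, come from Howroyd \cite{Howroyd} and were brought to entropy in \cite{FH}. Taking limits of covers modulo null sets goes back to Rogers \cite{Rogers} and is used in \cite[\S7]{WZ}. The passage from analytic to compact sets is the classical capacitability argument, as in \cite{Davies,SS,FH}. There are two new ingredients. One is a single lemma which allows the radius, the ideal, the covering family and the set to be changed in turn without any loss. The other is a way of expressing the packing constraint by upper bounds on the measures of open sets. This replaces the Joyce--Preiss construction \cite{JP} used in \cite{FH,WZ}, and lets us impose the Bowen and packing constraints together. We need neither \eqref{VP} nor a symbolic or zero-dimensional extension.

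\smallskip

In \S\ref{prelim} we fix definitions, and in \S\ref{basic} we describe sets of small entropy by $\sigma$-ideals. In \S\ref{easy} we prove the easy direction of Theorem \ref{general} and derive Theorem \ref{MME} and the corollaries. The examples are constructed in \S\ref{examples}. The proof of Theorem \ref{general} is completed in \S\ref{hard}, and Theorem \ref{gauge} is proved in \S\ref{sec-gauge}.

\section{Preliminaries}\label{prelim}

Fix a metric sequence $\bd=(d_n)$ on $X$. Write $B_n(x,\eps)$ and $\overline B_n(x,\eps)$ for the open and closed $d_n$-balls. Since $d_n$ is continuous, these are respectively open and closed in $X$. Let $r_n(\eps,Z)$ be the least number of balls $\overline B_n(x,\eps)$, $x\in X$, needed to cover $Z$. It is finite by compactness.

For a TDS we take the Bowen metrics $d_n(x,y)=\max_{0\le k<n}d(T^kx,T^ky)$ and write $T$ in place of $\bd$. When the sequence is clear, we omit it from the notation.

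\subsection{Packing topological entropy}
For $s,\eps>0$ and $N\in\N$, let $P^s_{N,\eps}(Z)$ be the supremum of $\sum_ie^{-sn_i}$ over countable disjoint families $\{\overline B_{n_i}(x_i,\eps)\}$ with $x_i\in Z$ and $n_i\ge N$. Put
$$
P^s_\eps(Z)=\inf_NP^s_{N,\eps}(Z),\qquad
\mathcal P^s_\eps(Z)=\inf\Big\{\sum_iP^s_\eps(Z_i):Z\subset\bigcup_iZ_i\Big\},
$$
$$
\hP(\bd,Z,\eps)=\inf\{s>0:\mathcal P^s_\eps(Z)=0\},\qquad \hP(\bd,Z)=\sup_{\eps>0}\hP(\bd,Z,\eps).
$$

\subsection{Bowen topological entropy and gauge functions}
A \emph{gauge function} is a function $b:\N\to(0,\infty)$ decreasing to $0$. Let $\M^b_{N,\eps}(Z)$ be the infimum of $\sum_ib(n_i)$ over countable covers $\{B_{n_i}(x_i,\eps)\}$ of $Z$ with $x_i\in X$ and $n_i\ge N$. Put
$$
\M^b_\eps(Z)=\sup_N\M^b_{N,\eps}(Z),\qquad \M^b(Z)=\sup_{\eps>0}\M^b_\eps(Z).
$$
These set functions are outer measures. For $b(n)=e^{-ns}$ we use the superscript $s$, and define
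$$
\hB(\bd,Z,\eps)=\inf\{s>0:\M^s_\eps(Z)=0\},\qquad \hB(\bd,Z)=\sup_{\eps>0}\hB(\bd,Z,\eps).
$$

Both entropies are monotone in $Z$, and the entropy of a countable union is the supremum of the entropies. For a TDS one has $\hB(T,Z)\le\hP(T,Z)$, and both equal $\htop(T|_Z)$ when $Z$ is compact and invariant \cite[Proposition 2.1]{FH}.

\subsection{Measure-theoretical upper and lower entropies}
For $\mu\in\M(X)$ put
$$
\lh_\mu(\bd,x,\eps)=\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,\eps)),\qquad
\uh_\mu(\bd,x,\eps)=\limsup_{n\to\infty}-\frac1n\log\mu(B_n(x,\eps)).
$$
As $\eps\downarrow0$, these increase to $\lh_\mu(\bd,x)$ and $\uh_\mu(\bd,x)$. All four functions are Borel, because $x\mapsto\mu(B_n(x,\eps))$ is lower semicontinuous. If $\mu$ is $T$-invariant and of finite entropy, then $\lh_\mu(T)=\uh_\mu(T)=h_\mu(T)$ by \cite{BK}.

\subsection{$h$-expansive and asymptotically $h$-expansive systems}
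Let
$$
\Phi_\delta(x)=\{y:d(T^kx,T^ky)\le\delta\text{ for all }k\ge0\},\qquad
h^*_T(\delta)=\sup_{x\in X}\ \sup_{\eps>0}\ \limsup_{n\to\infty}\frac1n\log r_n(\eps,\Phi_\delta(x)).
$$
The system is \emph{$h$-expansive} if $h_T^*(\delta)=0$ for some $\delta>0$, and \emph{asymptotically $h$-expansive} if $h_T^*(\delta)\to0$ as $\delta\to0$. In the latter case it has an invariant measure of maximal entropy \cite{Mis76}.

\section{Basic properties of sets of small entropy}\label{basic}

The two lemmas of this section are essentially known for Bowen metrics; compare \cite{FH,MW}, \cite[\S3]{WZ} and the appendix of \cite{Dinowitz}. We prove them in the form needed later.

A \emph{$\sigma$-ideal} is a family of subsets of $X$ which contains $\emptyset$ and is closed under subsets and countable unions. Fix a metric sequence $\bd$. For $s,\eps>0$ we define two $\sigma$-ideals:
\begin{itemize}
\item $\BB(s,\eps)$ consists of the sets $A$ with $\M^s_\eps(A)=0$;
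\item $\PP(s,\eps)$ consists of the sets covered by countably many sets $E$, each satisfying $r_n(\eps,E)\le e^{ns}$ for all large $n$.
\end{itemize}
Both grow with $\eps$.

\begin{lemma}\label{ideals}
Let $A\subset X$ and $s>0$.
\begin{enumerate}
\item If $\hB(A)<s$, then $A\in\BB(s,\eps)$ for all $\eps>0$. If $A\in\BB(s,\eps)$ for all $\eps>0$, then $\hB(A)\le s$.
\item The same holds for $\hP$ and $\PP(s,\eps)$.
\item If $\hB(A)<a$, then $A$ lies in a Borel set $A'$ with $\hB(A')<a$. The same holds for $\hP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the definition.

(2) If $\hP(A)<s$, then $\mathcal P^s_{\eps/2}(A)=0$. So $A$ is covered by countably many sets $E$, each with $P^s_{n,\eps/2}(E)<1$ for all large $n$. If the points of $F\subset E$ are at mutual $d_n$-distance greater than $\eps$, then the balls $\overline B_n(x,\eps/2)$, $x\in F$, are disjoint, so $\#F<e^{ns}$. A maximal such $F$ shows that $r_n(\eps,E)\le e^{ns}$.

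Conversely, suppose $r_n(\eps,E)\le e^{ns}$ for all large $n$. A disjoint family of balls $\overline B_n(x,\eps)$ with $x\in E$ has at most $r_n(\eps,E)$ members, because each member contains a centre of a minimal cover of $E$. Hence, for $t>s$ and large $N$, we have $P^t_{N,\eps}(E)\le\sum_{n\ge N}e^{n(s-t)}$. Thus $P^t_\eps(E)=0$. It follows that $\hP(A,\eps)\le s$ for every $A\in\PP(s,\eps)$.

(3) A member of $\BB(s,\eps)$ lies in a $G_\delta$ member: for each $N$, take the union of a cover with $n_i\ge N$ and $\sum_ie^{-sn_i}<1/N$, and intersect over $N$. A member of $\PP(s,\eps)$ lies in an $F_\sigma$ member, since $r_n(\eps,\overline E)=r_n(\eps,E)$. Choose $s$ strictly between the entropy of $A$ and $a$, and intersect these Borel sets over $\eps=1/k$, $k\in\N$.
\end{proof}

\begin{lemma}\label{mass}
Let $\mu\in\M(X)$, $A\subset X$ and $\eps>0$. For all $x\in A$ outside a $\mu$-null set,
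$$
\lh_\mu(x,2\eps)\le\hB(A,\eps),\qquad \lh_\mu(x)\le\hB(A),\qquad \uh_\mu(x)\le\hP(A).
$$
\end{lemma}

\begin{proof}
Let $s>\hB(A,\eps)$, and let $A_N$ be the set of $x\in A$ with $\mu(B_n(x,2\eps))\le e^{-ns}$ for all $n\ge N$. A ball $B_n(y,\eps)$ with $n\ge N$ which meets $A_N$ has measure at most $e^{-ns}$. So the outer measure of $A_N$ is at most $\M^s_{N,\eps}(A)=0$. This proves the first inequality, and the second follows by letting $\eps\to0$ along a sequence.

Let $\hP(A)<s<t$. By Lemma \ref{ideals}, $A$ is covered by countably many sets $E$ with $r_n(\eps,E)\le e^{ns}$ for large $n$. A ball $\overline B_n(y,\eps)$ meeting the set
$$
E_n=\{x\in E:\mu(B_n(x,3\eps))\le e^{-nt}\}
$$
has measure at most $e^{-nt}$. So $E_n$ has outer measure at most $e^{n(s-t)}$ for large $n$. By the Borel--Cantelli lemma, $\uh_\mu(x,3\eps)\le t$ for a.e.\ $x\in E$. Let $\eps\to0$ and $t\downarrow\hP(A)$ along sequences.
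\end{proof}

\section{Proof of the easier parts of our results}\label{easy}

\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem \ref{general}]
Let $\mu$ be as in (1). By Lemma \ref{mass}, every set $A$ with $\hB(\bd^j,A)<a_j$ or $\hP(\bd^j,A)<b_j$ for some $j$ is $\mu$-null. Countably many such sets cannot cover $Z$.
\end{proof}

In the rest of this section we assume Theorem \ref{general}, and hence Theorem \ref{main}. The proof of Theorem \ref{general} in \S\ref{hard} depends only on \S\ref{prelim} and \S\ref{basic}.

\begin{proof}[Proof of Theorem \ref{MME}]
Let $\mu(Z)=1$. By Lemma \ref{mass}, $\lh_\mu(T,x)\le\hB(T,Z)$ a.e. If $\hB(T,Z)$ is positive and finite, it follows that $\mu$ is of maximal Bowen entropy exactly when $\lh_\mu(T,x)\ge\hB(T,Z)$ a.e. The same applies to packing entropy. Now apply Theorem \ref{main} with $(a,b)$ equal to $(\hB(T,Z),0)$, $(0,\hP(T,Z))$ and $(\hB(T,Z),\hP(T,Z))$.
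\end{proof}

\begin{remark}\label{infinite}\normalfont
Suppose $Z$ is analytic and $\hB(T,Z)=\infty$. Theorem \ref{main} gives measures $\mu_k$ on $Z$ with $\lh_{\mu_k}(T,x)\ge4^k$ a.e. Put $\mu=\sum_{k\ge1}2^{-k}\mu_k$. The set $\{x:\lh_\mu(T,x)\le3^k\}$ has Bowen entropy at most $3^k$ by \cite{MW}, so it is $\mu_k$-null by Lemma \ref{mass}. Hence $\lh_\mu(T)\ge(3/2)^k$ for every $k$. So the first supremum in \eqref{VP} is attained, whether or not $Z$ has a slice. The same argument works for packing entropy, using \cite[Proposition 3.4]{WZ}. For infinite entropy, absence of a slice corresponds instead to the local entropy being infinite a.e., by Theorem \ref{main}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{mixed}]
Let $\{Z_i\}$ cover $Z$ and let $\mu(Z)=1$. By Lemma \ref{mass}, for a.e.\ $x\in Z_i$,
$$
\lambda\lh_\mu(T,x)+(1-\lambda)\uh_\mu(T,x)\le\lambda\hB(T,Z_i)+(1-\lambda)\hP(T,Z_i).
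$$
Integration shows that the left side of the identity is at most the right side.

Conversely, let $c$ be a real number greater than the left side, and let $k\in\N$. For $0\le j\le k$ put
$$
a_j=\frac{cj}{k\lambda},\qquad b_j=\frac{c(k-j)}{k(1-\lambda)}.
$$
Since $\lambda a_j+(1-\lambda)b_j=c$, condition (1) of Theorem \ref{main} fails for $(a_j,b_j)$. So (2) fails too. Grouping the pieces, we write $Z=E_j\cup F_j$ with analytic sets satisfying $\hB(T,E_j)\le a_j$ and $\hP(T,F_j)\le b_j$. Here $E_0=\emptyset$ and $F_k=\emptyset$, because no set has negative entropy. For $x\in Z$, the least $j$ with $x\in E_j$ satisfies $j\ge1$ and $x\in F_{j-1}$. Thus the sets $Z_j=E_j\cap F_{j-1}$, $1\le j\le k$, cover $Z$, and
$$
\lambda\hB(T,Z_j)+(1-\lambda)\hP(T,Z_j)\le\lambda a_j+(1-\lambda)b_{j-1}=c+\frac ck.
$$
Let $k\to\infty$, and then let $c$ decrease to the left side.
\end{proof}

\begin{remark}\normalfont
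The two entropies cannot be optimized separately. In the full shift on $\{0,1,2,3\}$, let $Z_1=\{0,1\}^\N$. Let $Z_2$ consist of the sequences vanishing outside a fixed set of lower density $0$ and upper density $1$. The pairs $(\hB,\hP)$ of these sets are $(\log2,\log2)$ and $(0,\log4)$. The uniform product measure on $Z_1$ is of maximal Bowen entropy for $Z_1\cup Z_2$, and the one on $Z_2$ is of maximal packing entropy for $Z_1\cup Z_2$. By Theorem \ref{MME}(3), no measure is both.
\end{remark}

\begin{proof}[Proof of Corollary \ref{dimension}]
Each of the two conditions holds for $Z$ if and only if it holds for the intersection of $Z$ with some closed cube. For the first condition, note that passing to a normalized restriction does not decrease local dimensions. So we may assume that $Z$ lies in a cube $X$.

Put $d_n(x,y)=e^n|x-y|$. Then $B_n(x,\eps)=X\cap B(x,\eps e^{-n})$. Hence $\hB(\bd,\cdot)$ is Hausdorff dimension, and the local entropies are the lower and upper local dimensions. By Lemma \ref{ideals}(2), $\hP(\bd,A)$ is the infimum of those $s$ for which $A$ is a countable union of sets of upper box dimension at most $s$. This is the packing dimension of $A$ \cite[Chapter 3]{Falconer}. Apply Theorem \ref{general}.
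\end{proof}

\section{Construction of Examples \ref{ex-gauge} and \ref{ex-poly}}\label{examples}

\subsection{Construction of Example \ref{ex-gauge}}
For $k\in\N$, let $X_k$ be the one-sided subshift of sequences $(u_i)_{i\ge0}$ of zeros and ones in which the positions of the ones are all congruent modulo $2^k$. The number of its words of length $n$ lies between $2^{\lceil n/2^k\rceil}$ and $2^k2^{\lceil n/2^k\rceil}$, so its entropy is $2^{-k}\log2$. Let $(X,T)$ be the product of these systems. Then $\htop(T)=\sum_k2^{-k}\log2=\log2$. We use the metric
$$
d(x,y)=\max_k2^{-k}\rho(x^k,y^k),\qquad\text{where }\rho(u,v)=2^{-\min\{i\ge0:\,u_i\ne v_i\}}.
$$

If $\delta<2^{-k}$, then every point of $\Phi_\delta(x)$ agrees with $x$ in the first $k$ factors. Hence $h_T^*(\delta)\le\sum_{j>k}2^{-j}\log2$, and the system is asymptotically $h$-expansive. It therefore has an invariant measure of maximal entropy. By the Brin--Katok formula, this is a measure of maximal Bowen entropy for $X$.

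If $\eps>2^{-k}$, then a ball $B_n(x,\eps)$ is the preimage of the corresponding ball of $X_1\times\cdots\times X_k$. Hence $\hB(T,X,\eps)\le(1-2^{-k})\log2$. So $\hB(T,X,\eps)<\hB(T,X)$ for every $\eps>0$, and condition (2) of Theorem \ref{gauge} fails. By that theorem, condition (1) fails as well.

\subsection{Construction of Example \ref{ex-poly}}
Write $g_a(y)=ay(1-y)$, so that $T(x,y)=(x,g_{4x}(y))$. On $[0,4]$, the function $a\mapsto\htop(g_a)$ is non-decreasing and takes the value $\log2$ only at $a=4$; see \cite[Chapter II]{MS} or \cite[Proposition 5.1]{WZ}.

The upper bound is obtained as in \cite[\S5]{WZ}. Every ergodic measure lives on a vertical segment. By the classical variational principle, $T$ has entropy $\htop(g_{4t})$ on $[0,t]\times[0,1]$. Hence $\hP(T,K)\le\log2$. Moreover, $K$ is the union of the point $(1,1)$ and the segments $K\cap\{x\le1-1/j\}$, $j\in\N$, all of which have packing entropy less than $\log2$. By Theorem \ref{MME}, it remains to prove the following.

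\begin{claim}
$\hB(T,K)\ge\log2$.
\end{claim}

\begin{proof}
Fix $m\ge2$. The map $g_4^m$ has $2^m$ intervals of monotonicity, each mapped onto $[0,1]$. Discard the first and the last. The remaining $M=2^m-2$ intervals fill an interval $[u,v]\subset(0,1)$. In the interior of each, choose a closed interval $I_j$ such that $g_4^m$ maps one endpoint below $u$ and the other above $v$. By continuity, there is $x_0$ with $\max\{v,3/4\}\le x_0<1$ such that the same inequalities hold for $g_{4x}^m$ whenever $x\in[x_0,1]$. The rectangles $R_j=[x_0,1]\times I_j$, $1\le j\le M$, are disjoint.

Call a path in $[x_0,1]\times[0,1]$ \emph{crossing} if its second coordinate takes every value in $[u,v]$. For each $j$, a crossing path has a subpath in $R_j$ joining the two horizontal sides. The image of this subpath under $T^m$ is again crossing.

Let $\gamma(r)=(r,r)$ for $r\in[x_0,1]$. We have $g_{4x_0}(x_0)>0$, and $g_{4x_0}(y)\ge3y/2$ for $0<y\le1/2$. So $g_{4x_0}^k(x_0)\ge1/2$ for some $k\ge1$. Since $g_4^k(1)=0$, there is $r\in[x_0,1]$ with $g_{4r}^k(r)=1/2$. Then $g_{4r}^{k+1}(r)=r\ge v$, while $g_4^{k+1}(1)=0$. Thus $T^{k+1}\circ\gamma$ is crossing.

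By taking nested subpaths, we find for each sequence $\omega=(\omega_i)_{i\ge0}$ in $\{1,\dots,M\}$ a point $z_\omega\in K$ such that $T^{k+1+im}z_\omega\in R_{\omega_i}$ for all $i\ge0$. Let $2\eps$ be the least distance between two of the rectangles. If $z_\omega$ and $z_{\omega'}$ lie in one ball $B_n(z,\eps)$, then $\omega_i=\omega_i'$ whenever $k+1+im\le n-1$. So the sequences $\omega$ with $z_\omega\in B_n(z,\eps)$ lie in a set of uniform Bernoulli measure at most $M^{-(n-k-1)/m}$. With $s=\frac1m\log M$, every cover of $K$ by balls $B_{n_i}(z_i,\eps)$ therefore satisfies $\sum_ie^{-sn_i}\ge M^{-(k+1)/m}$. Hence $\hB(T,K)\ge\frac1m\log(2^m-2)$. Let $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{general}}\label{hard}

Let $\I$ be a $\sigma$-ideal on $X$. A \emph{Bowen requirement} for $\I$ is a triple $(\bd,s,s')$, where $\bd$ is a metric sequence, $0<s<s'$, and $\I$ contains every set $A$ with $\hB(\bd,A)\le s'$. A \emph{packing requirement} is defined in the same way with $\hP$. The main result of this section is the following.

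\begin{prop}\label{construction}
Let $\I$ be a $\sigma$-ideal, let $Z\notin\I$ be analytic, and let countably many requirements for $\I$ be given. There are a compact set $K\subset Z$ and $\mu\in\M(X)$ with $\mu(K)=1$ such that:
\begin{enumerate}
\item for each given Bowen requirement $(\bd,s,s')$ there are $\eps>0$ and $N\in\N$ with
$$
\mu(B_n(x,\eps))\le2e^{-ns}\quad\text{for all $x\in X$ and $n\ge N$};
$$
\item for each given packing requirement $(\bd,s,s')$ we have $\uh_\mu(\bd,x)\ge s$ for $\mu$-a.e.\ $x$.
\end{enumerate}
If a number $\eps_0>0$ is fixed in advance, one may take $\eps=\eps_0$ in (1) for all those requirements with $\BB(s',4\eps_0)\subset\I$.
\end{prop}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ in Theorem \ref{general}, assuming Proposition \ref{construction}]
Let $\I$ be the $\sigma$-ideal generated by the sets $A$ with $\hB(\bd^j,A)<a_j$ or $\hP(\bd^j,A)<b_j$ for some $j$. If $Z\in\I$, then by Lemma \ref{ideals}(3) it is covered by countably many Borel sets of this kind. Intersecting them with $Z$ contradicts (2). So $Z\notin\I$.

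Apply Proposition \ref{construction} to the Bowen requirements $(\bd^j,s,s')$ with rational $0<s<s'<a_j$, and the packing requirements $(\bd^j,s,s')$ with rational $0<s<s'<b_j$. The resulting measure satisfies (1) and has its support in $Z$.
\end{proof}

\subsection{Weighted covers modulo a $\sigma$-ideal}
A \emph{weighted family} is a countable indexed family $\A=\{(U_j,w_j)\}_{j\in J}$, where $U_j\subset X$ is open and $w_j>0$. Unions of weighted families are taken with disjoint index sets. A \emph{coefficient vector} for $\A$ is an element $c\in[0,\infty)^J$. We put
$$
f_c=\sum_jc_j\chi_{U_j},\qquad \|c\|=\sum_jc_jw_j.
$$
For a $\sigma$-ideal $\J$, the phrase ``$\J$-a.e.'' means outside a member of $\J$.

\begin{definition}
Let $\A$ be a weighted family and $\J$ a $\sigma$-ideal.
\begin{enumerate}
\item A set $A\subset X$ is \emph{$(\A,\J)$-large} if there is no $c$ with $\|c\|\le1/2$ such that $f_c\ge1$ holds $\J$-a.e.\ on $A$.
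\item The family $\A$ is \emph{$\J$-tame} if, whenever $\sup_m\|c^m\|<\infty$ and $c^m\to0$ coordinatewise, some subsequence of $(f_{c^m})$ tends to $0$ $\J$-a.e.
\item A sequence of functions $g_m:X\to[0,\infty]$ is \emph{$\J$-negligible} if every subsequence has a further subsequence whose lower limit is $0$ $\J$-a.e.
\end{enumerate}
\end{definition}

Finite families are tame, and finite unions of tame families are tame. A $\J$-tame family remains tame when $\J$ is enlarged. Every step of our construction rests on the next lemma.

\begin{lemma}\label{key}
Let $\A$ be $\J$-tame and let $(g_m)$ be $\J$-negligible. Suppose that for each $m$ there is a coefficient vector $c^m$ with $\|c^m\|\le1/2$ such that $f_{c^m}+g_m\ge1$ holds $\J$-a.e.\ on $A$. Then $A$ is not $(\A,\J)$-large.
\end{lemma}

\begin{proof}
Since $c^m_j\le1/(2w_j)$, we may pass to a subsequence along which $c^m\to c$ coordinatewise. By Fatou's lemma, $\|c\|\le1/2$. The vectors $v^m=(c^m-c)^+$ tend to $0$ coordinatewise, and $\|v^m\|\le1/2$. By tameness, along a further subsequence $f_{v^m}\to0$ $\J$-a.e. Along a still further subsequence, $\liminf g_m=0$ $\J$-a.e. Outside one member of $\J$, we have on $A$
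$$
1\le f_{c^m}+g_m\le f_c+f_{v^m}+g_m\quad\text{for all $m$}.
$$
Taking the lower limit along the last subsequence gives $f_c\ge1$ $\J$-a.e.\ on $A$.
\end{proof}

\subsection{Two kinds of weighted families}\label{families}
Fix a metric sequence $\bd$ and numbers $\eps>0$ and $0<s<s'$. For each $n$, choose a finite set $Y_n\subset X$ such that every point of $X$ is within $d_n$-distance $\eps$ of $Y_n$. Put $V_n(y)=B_n(y,2\eps)$ for $y\in Y_n$. Then
\begin{equation}\label{contain}
\text{every ball $B_n(x,\eps)$ lies in $V_n(y)$ for some $y\in Y_n$.}
\end{equation}

For the Bowen requirements we use the family
$$
\mathcal T_N=\{(V_n(y),e^{-ns}):n\ge N,\ y\in Y_n\}.
$$
For the packing requirements we use, for $N\le M$ and $\delta>0$, the finite family $\mathcal W^\delta_{N,M}$ of all open sets
$$
\bigcap_{n=N}^M\ \bigcup_{y\in Y_n'}V_n(y),\qquad\text{where $Y_n'\subset Y_n$ and $\#Y_n'\le e^{ns}$},
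$$
each with weight $\delta$. These sets have small covering numbers at every time in the window $[N,M]$. A measure which gives little mass to all of them will have small balls, around most points, at some time in the window.

\begin{lemma}\label{count}
Let $f=\sum_jc_j\chi_{U_j}$ be a finite sum with $c_j\ge0$. Suppose that, for a given $n$, each $U_j$ is covered by at most $L$ of the sets $V_n(y)$. For $\eta>0$, the set $\{f\ge\eta\}$ is covered by at most $L\eta^{-1}\sum_jc_j$ balls $B_n(x,4\eps)$.
\end{lemma}

\begin{proof}
Let the points of $F\subset\{f\ge\eta\}$ be at mutual $d_n$-distance at least $4\eps$. Each $V_n(y)$ contains at most one of them. Hence $\eta\,\#F\le\sum_{x\in F}f(x)\le L\sum_jc_j$. Take $F$ maximal.
\end{proof}

\begin{lemma}\label{tower}
If $\BB(s',4\eps)\subset\J$, then $\mathcal T_N$ is $\J$-tame for every $N$.
\end{lemma}

\begin{proof}
Let $\|c^m\|\le C$ and $c^m\to0$ coordinatewise. For $k\in\N$, choose $L_k\ge\max\{k,N\}$ such that $n^2e^{-n(s'-s)}\le4^{-k}$ for all $n\ge L_k$. Only finitely many members of $\mathcal T_N$ have level $n<L_k$. So there are $m_1<m_2<\cdots$ such that the coefficients of $c^{m_k}$ at these levels sum to at most $2^{-k}$.

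Let $f_{k,n}$ be the part of $f_{c^{m_k}}$ at level $n$, and let $\sigma_{k,n}$ be the sum of its coefficients. Put
$$
E_k=\bigcup_{n\ge L_k}\{f_{k,n}\ge2^{-k}n^{-2}\}.
$$
Outside $E_k$ we have $f_{c^{m_k}}\le3\cdot2^{-k}$. By Lemma \ref{count} with $L=1$,
$$
\M^{s'}_{L_k,4\eps}(E_k)\le\sum_{n\ge L_k}2^kn^2\sigma_{k,n}e^{-ns'}\le2^{-k}\sum_n\sigma_{k,n}e^{-ns}\le2^{-k}C.
$$
Let $E=\limsup_kE_k$. For $q\ge N'$ we get $\M^{s'}_{N',4\eps}(E)\le\sum_{k\ge q}2^{-k}C$. Letting $q\to\infty$ shows that $E\in\BB(s',4\eps)$. Outside $E$, the functions $f_{c^{m_k}}$ tend to $0$.
\end{proof}

\begin{lemma}\label{window}
Suppose $\PP(s',4\eps)\subset\J$, and fix $N$ and $\delta$. For each $M\ge N$, let $c^M$ be a coefficient vector for $\mathcal W^\delta_{N,M}$ with $\|c^M\|\le1/2$. Then $(f_{c^M})_{M\ge N}$ is $\J$-negligible.
\end{lemma}

\begin{proof}
Let $M_1<M_2<\cdots$. The set where $\liminf_kf_{c^{M_k}}>0$ is the union of the sets
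$$
E_q=\{x:f_{c^{M_k}}(x)\ge1/q\text{ for all }k\ge q\},\qquad q\in\N.
$$
Given $n\ge N$, choose $k\ge q$ with $M_k\ge n$. The coefficients of $c^{M_k}$ sum to at most $1/(2\delta)$. Lemma \ref{count} with $L=e^{ns}$ gives $r_n(4\eps,E_q)\le qe^{ns}/(2\delta)$. This is at most $e^{ns'}$ for large $n$, so $E_q\in\PP(s',4\eps)$.
\end{proof}

\subsection{Four operations which preserve largeness}
We write $\J\vee\J'$ for the $\sigma$-ideal of sets $E\cup E'$ with $E\in\J$ and $E'\in\J'$.

\begin{lemma}\label{operations}
Let $\A$ be $\J$-tame, let $A$ be $(\A,\J)$-large, and let $\I\subset\J$.
\begin{enumerate}
\item If $A$ is the union of an increasing sequence $(A_m)$, then some $A_m$ is $(\A,\J)$-large.
\item If $(\bd,s,s')$ is a Bowen requirement for $\I$, then $A$ is $(\A,\J\vee\BB(s',4\eps))$-large for some $\eps>0$. The same holds for a packing requirement, with $\PP$ in place of $\BB$.
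\item In the setting of \S\ref{families}, if $\BB(s',4\eps)\subset\J$, then $A$ is $(\A\cup\mathcal T_N,\J)$-large for some $N$.
\item In the setting of \S\ref{families}, if $\PP(s',4\eps)\subset\J$, then for all $N$ and $\delta$ there is $M\ge N$ such that $A$ is $(\A\cup\mathcal W^\delta_{N,M},\J)$-large.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we suppose that the conclusion fails, and verify the hypothesis of Lemma \ref{key}. That lemma then contradicts the largeness of $A$.

(1) Take $g_m=\chi_{A\setminus A_m}$, which tends to $0$ everywhere.

(2) For each $m$ there are $c^m$ with $\|c^m\|\le1/2$ and $E_m\in\BB(s',1/m)$ such that $f_{c^m}+\chi_{E_m}\ge1$ $\J$-a.e.\ on $A$. For any subsequence $(m_k)$, the set where $\liminf_k\chi_{E_{m_k}}>0$ is $\bigcup_q\bigcap_{k\ge q}E_{m_k}$. Each of these intersections belongs to $\BB(s',\eps)$ for every $\eps>0$. By Lemma \ref{ideals}, it has Bowen entropy at most $s'$, so it belongs to $\I$. Thus $(\chi_{E_m})$ is $\J$-negligible. The packing case is identical.

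(3) For each $N$ there are coefficient vectors $c^N$ for $\A$ and $v^N$ for $\mathcal T_N$, with $\|c^N\|+\|v^N\|\le1/2$, such that $f_{c^N}+f_{v^N}\ge1$ $\J$-a.e.\ on $A$. Regarded as vectors for $\mathcal T_1$, the $v^N$ tend to $0$ coordinatewise. So $(f_{v^N})$ is $\J$-negligible by Lemma \ref{tower}.

(4) Split the coefficient vectors as in (3), and use Lemma \ref{window}.
\end{proof}

\subsection{Proof of Proposition \ref{construction}}
The set $Z$ is nonempty, since $Z\notin\I$. If no requirement is given, take a point mass. Otherwise list the requirements as $(\bd^p,s_p,s_p')$, $p\in\N$, with repetitions if necessary. Let $\phi:\N^\N\to Z$ be a continuous surjection, and put
$$
Z_{n_1,\dots,n_p}=\phi\big(\{\alpha\in\N^\N:\alpha_i\le n_i\text{ for }1\le i\le p\}\big).
$$

\begin{proof}[Inductive construction]
We construct integers $n_p$, radii $\eps_p$, weighted families $\A_0\subset\A_1\subset\cdots$ and $\sigma$-ideals $\J_0\subset\J_1\subset\cdots$ such that
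\begin{equation}\label{induction}
\text{$\A_p$ is $\J_p$-tame and $Z_{n_1,\dots,n_p}$ is $(\A_p,\J_p)$-large.}
\end{equation}
For $p=0$ the set in question is $Z$. Take $\A_0=\{(X,1)\}$ and $\J_0=\I$. If $\|c\|\le1/2$, then $f_c\le1/2$ everywhere. Since $Z\notin\I$, \eqref{induction} holds.

Stage $p\ge1$ consists of the following steps. Each preserves largeness, by the corresponding item of Lemma \ref{operations}.
\begin{enumerate}
\item The sets $Z_{n_1,\dots,n_{p-1},n}$ increase to $Z_{n_1,\dots,n_{p-1}}$. Choose $n_p$ so that $Z_{n_1,\dots,n_p}$ is large.
\item Choose $\eps_p$, and put $\J_p=\J_{p-1}\vee\BB(s_p',4\eps_p)$ or $\J_p=\J_{p-1}\vee\PP(s_p',4\eps_p)$, according to the type of the $p$-th requirement. These ideals are formed with $\bd^p$. In the situation of the last sentence of the proposition, take $\eps_p=\eps_0$; the ideal then does not change.
\item If the $p$-th requirement is of Bowen type, add to the weighted family a family $\mathcal T_{N_p}$ formed with $(\bd^p,s_p,\eps_p)$.
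\item For each $i\le p$ such that the $i$-th requirement is of packing type, add in turn a family $\mathcal W^{2^{-p}}_{p,M_{i,p}}$ formed with $(\bd^i,s_i,\eps_i)$.
\end{enumerate}
Tameness is preserved in step (3) by Lemma \ref{tower}, and in step (4) because the added families are finite. Let $\A_p$ be the resulting family. Then \eqref{induction} holds.
\end{proof}

\begin{proof}[Construction of $K$ and $\mu$]
Let $\Gamma=\prod_p\{1,\dots,n_p\}$ and $K=\phi(\Gamma)$, a compact subset of $Z$. Every open set $G\supset K$ contains $Z_{n_1,\dots,n_p}$ for all large $p$. Otherwise, as these sets decrease, there are points $\alpha^p\in\N^\N$ with $\alpha^p_i\le n_i$ for $i\le p$ and $\phi(\alpha^p)\notin G$. A subsequence converges to a point of $\Gamma$, which contradicts the continuity of $\phi$.

Let $\{(U_j,w_j)\}_{j\in F}$ be a nonempty finite subfamily of $\A_\infty=\bigcup_p\A_p$. For a probability vector $(\lambda_j)_{j\in F}$, put $c_j=\lambda_j/(2w_j)$, so that $\|c\|=1/2$. The set $\{f_c>1\}$ is open. If it contained $K$, it would contain $Z_{n_1,\dots,n_p}$ for some $p$ so large that the subfamily lies in $\A_p$. This contradicts \eqref{induction}. Therefore
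$$
\max_\lambda\ \min_{x\in K}\ \sum_{j\in F}\lambda_j\frac{\chi_{U_j}(x)}{2w_j}\le1.
$$
The vector $(\chi_{U_j}(x))_{j\in F}$ takes finitely many values. By von Neumann's minimax theorem for finite matrices, there is a finitely supported probability measure $\nu_F$ on $K$ with $\nu_F(U_j)\le2w_j$ for all $j\in F$.

Let $F$ increase through a sequence exhausting the index set of $\A_\infty$, and let $\mu$ be a weak$^*$ limit point of the measures $\nu_F$. Then $\mu(K)=1$. Since the measure of an open set is lower semicontinuous in the measure,
\begin{equation}\label{bound}
\mu(U)\le2w\quad\text{for every }(U,w)\in\A_\infty.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Verification of (1) and (2)]
Fix $i$, and form all balls with $\bd^i$. If the $i$-th requirement is of Bowen type, then \eqref{contain}, \eqref{bound} and step (3) give $\mu(B_n(x,\eps_i))\le2e^{-ns_i}$ for all $x\in X$ and $n\ge N_i$. This proves (1) and the last sentence of the proposition.

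Suppose that the $i$-th requirement is of packing type. For $p\ge i$ put
$$
D_p=\{x\in X:\mu(B_n(x,\eps_i/2))>e^{-ns_i}\text{ for all }p\le n\le M_{i,p}\}.
$$
Fix $n$ in this range. If the points of $F\subset D_p$ are at mutual $d^i_n$-distance at least $\eps_i$, then the balls $B_n(x,\eps_i/2)$, $x\in F$, are disjoint, so $\#F\le e^{ns_i}$. For a maximal such $F$, the balls $B_n(x,\eps_i)$, $x\in F$, cover $D_p$. By \eqref{contain}, $D_p$ is covered by at most $e^{ns_i}$ of the sets $V_n(y)$.

This holds for every $n\in[p,M_{i,p}]$. Hence $D_p$ lies in a single member of the family $\mathcal W^{2^{-p}}_{p,M_{i,p}}$ added in step (4), and \eqref{bound} gives $\mu(D_p)\le2^{1-p}$. By the Borel--Cantelli lemma, a.e.\ $x$ lies in only finitely many $D_p$. For such $x$ there are infinitely many $n$ with $\mu(B_n(x,\eps_i/2))\le e^{-ns_i}$. So $\uh_\mu(\bd^i,x)\ge s_i$, which proves (2).
\end{proof}

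This completes the proof of Proposition \ref{construction}, and so of Theorems \ref{general} and \ref{main}.

\section{Proof of Theorem \ref{gauge}}\label{sec-gauge}

In this section $\bd$ is the sequence of Bowen metrics of $T$.

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Choose $\eps$ with $\M^b_\eps(Z)>0$. If $\hB(T,A,\eps)<s<h$, then $\M^s_\eps(A)=0$ and $b(n)\le e^{-ns}$ for large $n$. Hence $\M^b_\eps(A)=0$. Countably many such sets cannot cover $Z$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Let $\mu$ and $\eps$ be as in (3). By Lemma \ref{mass}, every set $A$ with $\hB(T,A,\eps/2)<h$ is $\mu$-null. So (2) holds with the radius $\eps/2$.
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(1)$ and $(2)\Rightarrow(3)$]
Let $\eps$ be as in (2), and let $\I$ be the $\sigma$-ideal generated by the sets $A$ with $\hB(T,A,\eps)<h$. Then $Z\notin\I$. For rational $0<s<s'<h$, the triple $(\bd,s,s')$ is a Bowen requirement for $\I$, and $\BB(s',\eps)\subset\I$. Proposition \ref{construction} with $\eps_0=\eps/4$ gives a measure $\mu$ with $\mu(Z)=1$ such that
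$$
\beta(n):=\sup_{x\in X}\mu(B_n(x,\eps/4))
$$
satisfies $e^{ns}\beta(n)\to0$ for every $s<h$. Thus $\lh_\mu(T,x,\eps/4)\ge h$ for every $x$. Lemma \ref{mass} gives the opposite inequality a.e., which proves (3).

The Bowen metrics increase with $n$, so $\beta$ is non-increasing. Hence $b(n)=\beta(n)+e^{-n^2}$ is a gauge function, and $e^{ns}b(n)\to0$ for every $s<h$. Any cover of $Z$ by balls $B_{n_i}(x_i,\eps/4)$ satisfies
$$
\sum_ib(n_i)\ge\sum_i\mu(B_{n_i}(x_i,\eps/4))\ge\mu(Z)=1.
$$
So $\M^b(Z)\ge1$, which proves (1).
\end{proof}

Finally, a measure as in (3) satisfies $\lh_\mu(T,x)=h$ a.e., by Lemma \ref{mass}. It is therefore a measure of maximal Bowen entropy for $Z$, which is the last assertion of the theorem.

\end{document}
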